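# An elementary construction of small-mass solutions of the supercritical NLS equation on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovetta, Jeanjean and Serra proved that the $L^2$-supercritical nonlinear Schrödinger equation has positive solutions of every small mass, with positive energy and frequency, on periodic metric graphs and on noncompact finite graphs with a pendant or a signpost. We give a short proof that uses only elementary ODE facts and the fixed point theorems of Banach and Brouwer. It applies to every connected, locally finite, noncompact metric graph with edge lengths bounded below. It also gives an explicit mass threshold that depends only on the exponent and on that lower bound.

## 1. Introduction

Let $\mathbf G$ be the class of connected metric graphs with at most countably many edges, finite vertex degrees, and edge lengths bounded below by some number $\ell_0>0$. Edges may be half-lines, and a loop contributes $2$ to the degree of its vertex. Functions in $H^1(\mathcal G)$ are continuous at the vertices.

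For $\mathcal G\in\mathbf G$ and $p>6$ we look for pairs $(u,\lambda)$ such that

$$
\begin{cases}
u''+u^{p-1}=\lambda u &\text{on every edge},\\
u\in H^1(\mathcal G),\quad u>0 &\text{on }\mathcal G,\\
\sum_{e\succ v}\frac{du}{dx_e}(v)=0 &\text{at every vertex } v.
\end{cases}\tag{1}
$$

The last line is the Kirchhoff condition: the outgoing derivatives at $v$ sum to zero. The *mass* of $u$ is $\|u\|_2^2$, and its *energy* is

$$E(u)=\tfrac12\|u'\|_2^2-\tfrac1p\|u\|_p^p .$$

A *pendant* is a bounded edge with an endpoint of degree $1$. A *signpost* is a bounded edge with a loop attached at one end.

### Known results

**Theorem A** (Dovetta, Jeanjean and Serra [10, Theorems 1.1 and 1.2]). *Let $p>6$. Let $\mathcal G\in\mathbf G$ be either periodic, or noncompact with finitely many edges and at least one pendant or signpost. Then there is $\mu_{p,\mathcal G}>0$ such that, for every $\mu\in(0,\mu_{p,\mathcal G}]$, problem (1) has a solution of mass $\mu$ with $E(u)>0$ and $\lambda>0$.*

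The proof in [10] develops a method used earlier for compact graphs [6] and for localized nonlinearities [5]. Its ingredients are:

- a monotonicity trick with Morse index information [4];
- a blow-up analysis of all positive solutions of small mass;
- estimates of the mountain pass level, which must be exponentially precise for signposts;
- a separate analysis of Palais–Smale sequences for each of the two classes of graphs.

The preprint [3] of Borthwick and Boussaïd also rests on [4]. It states existence for every mass when the spectrum of the graph starts at $0$ and (1) has no solution with $\lambda=0$, and remarks that these assumptions can be dropped for small mass. We do not rely on it: its compactness lemma, as stated, would apply to translates of a soliton escaping to infinity on $\mathbb R$.

There are also constructions of concentrated solutions for large $\lambda$. Lyapunov–Schmidt reduction gives peaks at vertices of degree $1$ [9] or of odd degree [7], which does not cover, for example, the square grid. Peaks on a prescribed edge were obtained variationally for $p<6$ and large mass in [1], and at fixed $\lambda$ in [8].

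The work closest to ours is that of Berkolaiko, Marzuola and Pelinovsky [2] and of Kairzhan and Pelinovsky [11], for $p=4$ and finitely many edges. They match a large solution on an edge to a small solution on the rest of the graph, using exponentially accurate asymptotics of Dirichlet-to-Neumann maps. We take this decomposition from them.

### What is new

Throughout, $p>6$ and

$$
\delta=\frac{p-6}{4p}\in\Big(0,\frac14\Big),\qquad
\gamma=\frac{p-6}{p-2},\qquad
R=\frac8\delta+4p,\qquad
\mu_0=\frac18\Big(\frac{\ell_0}{R}\Big)^{\gamma}.
$$

**Theorem 1.** *Let $\mathcal G\in\mathbf G$ be noncompact. For every $\mu\in(0,\mu_0]$, problem (1) has a solution of mass $\mu$ with $E(u)>0$ and $\lambda>0$.*

This contains both cases of Theorem A. It follows quickly from the next result, in which $\mathcal G$ may also be compact.

**Theorem 2.** *Let $\mathcal G\in\mathbf G$, and let $e$ be a bounded edge with no endpoint of degree $2$ and at least one endpoint of degree $\ge3$. For every $\mu\in(0,\mu_0]$, problem (1) has a solution of mass $\mu$ with $E(u)>0$, $\lambda>0$, and*

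$$
\max_e u>\lambda^{1/(p-2)},\qquad u<\tfrac14\lambda^{1/(p-2)}\ \text{ outside } e .
$$

*In particular, different such edges give different solutions of the same mass.*

The main contribution is the proof. We prescribe small slopes at the ends of $e$ and solve on the rest of the graph by a contraction. From each end we then follow the ODE into $e$ until it reaches a maximum. Three scalar conditions remain: the maxima must agree, the arcs must fill $e$ exactly, and the mass must be $\mu$.

We solve these three conditions simultaneously, using only their signs on the faces of a box. Crude bounds therefore suffice, and no asymptotics, nondegeneracy or Palais–Smale analysis is needed. The tool is the following classical form of Brouwer's theorem.

**Poincaré–Miranda theorem** [12]. *Let $B=\prod_{j=1}^3[\alpha_j,\beta_j]$ and let $f:B\to\mathbb R^3$ be continuous. Suppose that, for each $j$, $f_j\ge0$ on the face $x_j=\alpha_j$ and $f_j\le0$ on the face $x_j=\beta_j$. Then $f$ has a zero in $B$.*

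Indeed, if $\Pi$ is the nearest-point projection onto $B$, any fixed point of $x\mapsto\Pi(x+f(x))$ is a zero of $f$.

We do not claim that our solutions lie at the mountain pass level used in [10]; that property is not part of Theorem A. Nor do we treat the complementary results of [10] on the energy of other solutions.

## 2. One arc of the ODE

Let $F(t)=t^2-\frac2pt^p$ for $t\ge0$. This function increases on $[0,1]$ from $0$ to $F(1)<1$, and then decreases strictly to $-\infty$. Also $F(2)<-1$.

**Lemma 3.** *Let $0\le a\le\delta$ and $0<s\le\delta$, and let $y$ solve*

$$y''=y-|y|^{p-2}y,\qquad y(0)=a,\quad y'(0)=s .$$

*Then $y'$ has a first positive zero $T$, and $M=y(T)$ is the unique root in $(1,\infty)$ of $F(M)=F(a)-s^2$. Put*

$$K=\int_0^Ty'^2,\qquad Q=\int_0^Ty^2,\qquad P=\int_0^Ty^p .$$

*Then $T$ and $Q$ are continuous in $(a,s)$, and*

$$
\frac K2-\frac Pp\ge\frac\delta{16},\qquad
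\frac18\le Q\le2p,\qquad
\log\frac1{a+s}\le T\le\frac1s+2p .\tag{2}
$$

*Proof.* Since $F(2)<F(a)-s^2<F(1)$, the root $M$ exists and lies in $(1,2)$. As long as $y'>0$, the first integral of the equation reads

$$y'^2=F(y)-F(a)+s^2=F(y)-F(M).\tag{3}$$

The right side is positive for $y\in[a,M)$ and has a simple zero at $M$. Hence $y$ increases to $M$ in the finite time $T=\int_a^M(F(t)-F(M))^{-1/2}dt$. Since $y''(T)<0$, the function $y'$ changes sign at $T$. Continuous dependence on initial data then shows that $T$ and $Q$ are continuous.

All integrals below are over $[0,T]$. There $0\le y'\le2$ by (3), so

$$K\le2\int y'\le4,\qquad Q\ge\frac12\int y^2y'=\frac{M^3-a^3}6\ge\frac18 .$$

Integrating the equation against $1$ and against $y$ gives

$$s+\int y=\int y^{p-1},\qquad K=P-Q-as .\tag{4}$$

In particular $Q\le P$. Since $y^{p-1}\le y^2+y^p$, it follows that $\int y^{p-1}\le2P$.

Next, $F(a)\le a^2\le ay$, so integrating (3) gives $K\ge Q-\frac2pP-a\int y$. Add the second identity in (4) and then use the first:

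$$
2K\ \ge\ \Big(1-\frac2p\Big)P-a\int y^{p-1}\ \ge\ \Big(1-\frac2p-2\delta\Big)P\ =\ \Big(\frac4p+2\delta\Big)P .
$$

Therefore

$$\frac K2-\frac Pp\ge\frac\delta2P\ge\frac\delta2Q\ge\frac\delta{16},\qquad Q\le P\le\frac p2K\le2p .$$

It remains to bound $T$. From $(y+y')'\le y+y'$ we get $1<M\le(a+s)\exp T$, which is the lower bound. While $y\le1$ we have $y''\ge0$, so $y'\ge s$, and this part of the arc takes time at most $1/s$. The part where $y\ge1$ takes time at most $Q\le2p$. ∎

## 3. The rest of the graph

Let $e$ be as in Theorem 2.

- If $e$ is a pendant, put $n=1$ and let $v_1$ be its endpoint of degree $\ge3$.
- Otherwise put $n=2$ and let $v_1,v_2$ be its endpoints. They coincide if $e$ is a loop.

Let $\Gamma$ be the graph formed by all edges other than $e$. It contains the $v_i$, and it need not be connected. For $k\ge R/\ell_0$, which will be $\sqrt\lambda$, equip $H^1(\Gamma)$ with the scalar product

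$$\langle w,\varphi\rangle_k=\int_\Gamma\big(k^{-1}w'\varphi'+k\,w\varphi\big)$$

and the associated norm $\|\cdot\|_k$.

On a segment $[0,r]$ with $r=\ell_0/2$ we have $kr\ge5$, and so

$$
w(0)^2\le\frac1r\int_0^rw^2+2\int_0^r|ww'|\le\frac65\int_0^r\big(k^{-1}w'^2+kw^2\big).
$$

Every point of $\Gamma$ is an end of such a segment. If $n=2$ and $v_1\ne v_2$, then both vertices have degree at least $2$ in $\Gamma$. In that case there are four such segments with disjoint interiors, two starting at each $v_i$. Hence

$$\|w\|_\infty^2\le\tfrac65\|w\|_k^2,\tag{5}$$

$$2\big(w(v_1)^2+w(v_2)^2\big)\le\tfrac65\|w\|_k^2\qquad\text{if } n=2 \text{ and } v_1\neq v_2 .\tag{6}$$

Below, $|\cdot|$ also denotes the Euclidean norm on $\mathbb R^n$.

**Lemma 4.** *For $k\ge R/\ell_0$ and $s\in[0,\infty)^n$ with $|s|\le\delta/2$, there is $w\in H^1(\Gamma)$, depending continuously on $(k,s)$, with the following properties. Write $a=(a_i)_{i\le n}$ with $a_i=w(v_i)$.*

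*(i) On every edge of $\Gamma$, $w''=k^2(w-w^{p-1})$. At every vertex $v$ of $\Gamma$, the outgoing derivatives of $w$ sum to $-k\sum_{i:\,v_i=v}s_i$.*

*(ii) $0\le w\le2|s|$ and $\|w\|_k\le2|s|$.*

*(iii) If $n=2$ and $v_1\ne v_2$, then $|a|\le\frac23|s|$.*

*Proof.* The function $g(t)=\min(|t|,\frac14)^{p-1}$ is nonnegative, vanishes at $0$, and has Lipschitz constant $(p-1)4^{2-p}<\frac1{10}$. Thus

$$\Big|k\int_\Gamma\big(g(w)-g(\tilde w)\big)\varphi\Big|\le\tfrac1{10}\|w-\tilde w\|_k\|\varphi\|_k .\tag{7}$$

Consider the equation

$$
A_{k,s}(w)[\varphi]:=\langle w,\varphi\rangle_k-k\int_\Gamma g(w)\varphi-\sum_{i=1}^ns_i\varphi(v_i)=0
\qquad\forall\varphi\in H^1(\Gamma).\tag{8}
$$

By (5), (7) and the Riesz representation theorem, this is a fixed point equation for a contraction of the whole space $H^1(\Gamma)$. So it has a unique solution $w$.

To prove continuity, let $\tilde w$ be the solution for $(\tilde k,\tilde s)$, and put $z=w-\tilde w$. By (7),

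$$
\tfrac9{10}\|z\|_{\tilde k}^2\le\big(A_{\tilde k,\tilde s}(w)-A_{\tilde k,\tilde s}(\tilde w)\big)[z]=A_{\tilde k,\tilde s}(w)[z].
$$

As $(\tilde k,\tilde s)\to(k,s)$, the functional $A_{\tilde k,\tilde s}(w)$ tends to $A_{k,s}(w)=0$ in the dual norm. Hence $z\to0$ in $H^1(\Gamma)$.

Taking $\varphi=\min(w,0)$ in (8) gives $\|\varphi\|_k^2\le0$, so $w\ge0$. Taking $\varphi=w$, and using (5) and (7), gives

$$
\tfrac34\|w\|_\infty^2\ \le\ \tfrac9{10}\|w\|_k^2\ \le\ |s|\,|a|\ \le\ \tfrac32|s|\,\|w\|_\infty .
$$

This proves (ii). In the situation of (iii), inequality (6) lets us replace the leftmost term by $\frac32|a|^2$, which proves (iii).

Finally, $0\le w\le\delta<\frac14$, so $g(w)=w^{p-1}$. Then (8) is the weak form of (i), and (i) follows by integration by parts. ∎

## 4. Proof of Theorem 2

Let $\ell\ge\ell_0$ be the length of $e$, and fix $\mu\in(0,\mu_0]$.

### Step 1. Three equations in three unknowns

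Define $k_-<k_+$ and $\varepsilon_-$ by

$$\mu k_-^\gamma=\tfrac18,\qquad \mu k_+^\gamma=5p,\qquad \varepsilon_-=\tfrac\delta3\exp(-k_+\ell).$$

The assumption $\mu\le\mu_0$ says exactly that $k_-\ge R/\ell_0$. For

$$(\theta,\varepsilon,k)\in B:=\big[\tfrac\pi6,\tfrac\pi3\big]\times\big[\varepsilon_-,\tfrac\delta2\big]\times[k_-,k_+],$$

put $s_1=\varepsilon\cos\theta$ and, if $n=2$, put $s_2=\varepsilon\sin\theta$. Then $s_i\ge\varepsilon/2$ and $|s|\le\varepsilon$.

Lemma 4 gives a function $w$ with $0\le a_i\le2\varepsilon\le\delta$. Lemma 3, applied to $(a_i,s_i)$, gives arcs $y_i$ with associated quantities $T_i,M_i,K_i,Q_i,P_i$. Define three continuous functions on $B$:

$$
\begin{aligned}
f_1&=\big(s_1^2-F(a_1)\big)-\big(s_n^2-F(a_n)\big),\\
f_2&=\sum_{i=1}^nT_i-k\ell,\\
f_3&=m-\mu k^\gamma,\qquad\text{where } m=k\int_\Gamma w^2+\sum_{i=1}^nQ_i .
\end{aligned}
$$

### Step 2. Signs on the faces

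*The variable $\theta$.* If $n=1$, then $f_1\equiv0$. Let $n=2$. For a loop we have $a_1=a_2$. Otherwise Lemma 4(iii) gives $0\le F(a_i)\le a_i^2\le\frac49\varepsilon^2$. In both cases

$$|f_1-\varepsilon^2\cos2\theta|=|F(a_1)-F(a_2)|\le\tfrac49\varepsilon^2<\tfrac12\varepsilon^2 .$$

So $f_1\ge0$ at $\theta=\pi/6$, and $f_1\le0$ at $\theta=\pi/3$.

*The variable $\varepsilon$.* At $\varepsilon=\varepsilon_-$, (2) gives $T_1\ge\log\frac1{3\varepsilon_-}\ge k_+\ell$, so $f_2\ge0$. At $\varepsilon=\delta/2$ we have $s_i\ge\delta/4$, and (2) gives

$$\sum_iT_i\le2\Big(\frac4\delta+2p\Big)=R\le k\ell ,$$

so $f_2\le0$.

*The variable $k$.* By (2) and Lemma 4(ii), $\frac18\le m\le\delta^2+4p\le5p$ throughout $B$. So $f_3\ge0$ at $k=k_-$, and $f_3\le0$ at $k=k_+$.

By the Poincaré–Miranda theorem, $f_1=f_2=f_3=0$ at some point of $B$. Fix such a point.

### Step 3. Gluing

Identify $e$ with $[0,\ell]$, with $v_1$ at $0$. Put $U=w$ on $\Gamma$, and on $e$ put

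$$
U(x)=\begin{cases}
y_1(kx), & 0\le x\le T_1/k,\\
y_2\big(k(\ell-x)\big), & \ell-T_2/k\le x\le\ell\quad(\text{if } n=2).
\end{cases}
$$

Since $f_2=0$, these intervals fill $e$ exactly.

If $n=1$, then $U'(\ell)=0$, which is the Kirchhoff condition at the tip of the pendant. If $n=2$, then $f_1=0$ means $F(M_1)=F(M_2)$, so $M_1=M_2$. The two arcs therefore meet with equal values and zero derivatives.

In either case $U''=k^2(U-U^{p-1})$ on all of $e$. At $v_i$, the $i$-th arc has value $a_i=w(v_i)$ and outgoing derivative $ks_i$. By Lemma 4(i), $U$ belongs to $H^1(\mathcal G)$, solves the same equation on every edge, and satisfies the Kirchhoff condition at every vertex.

We have $U\ge0$. At a zero of $U$, the outgoing derivatives are nonnegative and sum to zero, so they all vanish. By ODE uniqueness, $U$ then vanishes nearby. Thus the zero set is open and closed. Since $\mathcal G$ is connected and $U\not\equiv0$, we conclude that $U>0$.

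It follows that

$$u=k^{2/(p-2)}U,\qquad\lambda=k^2>0$$

solve (1). The pointwise bounds in Theorem 2 hold because $M_1>1$ and $w\le\delta<\frac14$.

### Step 4. Mass and energy

Since $f_3=0$,

$$\|u\|_2^2=k^{-\gamma}\cdot k\int_{\mathcal G}U^2=k^{-\gamma}m=\mu .$$

By Lemma 4(ii), $k\int_\Gamma w^p\le\|w\|_\infty^{p-2}\|w\|_k^2\le\delta^p$. Together with (2) and $\delta<\frac14$, this gives

$$
k^{-\frac{p+2}{p-2}}E(u)=\sum_{i=1}^n\Big(\frac{K_i}2-\frac{P_i}p\Big)+\int_\Gamma\Big(\frac{w'^2}{2k}-\frac{kw^p}p\Big)\ \ge\ \frac\delta{16}-\delta^p\ >\ 0 .\qquad∎
$$

## 5. Proof of Theorem 1

At a vertex of degree $2$, continuity and the Kirchhoff condition say only that $u$ is $C^1$ across the vertex. Such vertices can therefore be erased without changing problem (1), the mass or the energy.

If all vertices have degree $2$, then the noncompact graph $\mathcal G$ is the real line, which we regard as a star of two half-lines.

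Otherwise, merge each maximal chain of edges joined at vertices of degree $2$ into a single edge. An infinite chain becomes a half-line, because its edges have length at least $\ell_0$. The new graph is in $\mathbf G$ with the same $\ell_0$, and it has no vertex of degree $2$. If it has a bounded edge, the endpoints of that edge cannot both have degree $1$, since $\mathcal G$ is connected and noncompact. Theorem 2 then applies. If it has no bounded edge, it is a star of half-lines.

It remains to treat a star of $d\ge1$ half-lines, where there is a well-known explicit solution. The soliton

$$\phi(x)=\Big(\frac p2\Big)^{1/(p-2)}\operatorname{sech}^{2/(p-2)}\Big(\frac{p-2}2x\Big)$$

satisfies $\phi''=\phi-\phi^{p-1}$, $\phi'(0)=0$ and $\phi'^2=F(\phi)$. Let $K,Q,P$ be the integrals of $\phi'^2,\phi^2,\phi^p$ over $(0,\infty)$. Then $K=P-Q$ and $K=Q-\frac2pP$, so $\frac K2-\frac Pp=\delta P$.

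Put $u(x)=k^{2/(p-2)}\phi(kx)$ on each half-line. This solves (1) with $\lambda=k^2>0$, and its energy is $d\,k^{(p+2)/(p-2)}\delta P>0$. Its mass $d\,k^{-\gamma}Q$ equals $\mu$ for a suitable $k>0$. ∎
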